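\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rank}{rank}
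\DeclareMathOperator{\Cone}{Cone}

\title{Height functions and exceptional collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that almost every two-dimensional toric stack of a given Picard number has a full strong exceptional collection of line bundles, with no positivity assumption on the anti-canonical bundle. The same holds among stacks with primitive ray generators. In Picard number two, we determine exactly which stacks have such a collection.
\end{abstract}

\section{Introduction}

A two-dimensional toric stack $\X$ is given by vectors $v_1,\dots,v_r\in\bZ^2$ which go once around the origin, with all angles between consecutive vectors in $(0,\pi)$. Our stacks are smooth and proper over $\bC$ and have trivial generic stabilizer. The Picard number of $\X$ is $r-2$, and $\X$ is weak Fano if and only if the polygon $v_1v_2\cdots v_r$ is convex. In that case Ishii and Ueda \cite[Theorem 1.1]{IU} obtain a full strong exceptional collection of line bundles on $\X$ from a dimer model. They restrict it from a tilting bundle on the total space of the canonical bundle, and this is where convexity is needed.

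We show here that convexity can almost always be dropped, and we find exactly when it can be dropped for $r=4$. Instead of passing to the canonical bundle, we add the rays one at a time:
\begin{enumerate}
\item A collection of line bundles is a periodic subset $S\subset\bZ^r$. Two consecutive coordinates project $S$ to the square lattice.
\item A height function on the square lattice supplies a new coordinate between these two. If it is compatible with the fibers of the projection, then it turns a full strong exceptional collection into one on a weighted blow-up.
\item If $S$ is a union of few boxes, then the fibers with more than one element lie over few segments. For a long new ray, there is a compatible height function which again produces a union of few boxes.
\item For $r=4$, conversely, any full strong exceptional collection of line bundles determines a pair of height functions, and these detect a lattice point.
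\end{enumerate}

The first three steps lead to the following:

\begin{theorem}\label{th:main}
For every $r\ge3$ there is a constant $c=c(r)>0$ with the following property. Let $0<\eps\le1/2$. If all angles between consecutive vectors $v_i$ lie in $[\eps,\pi-\eps]$, and $|v_i|\ge\eps^{-c}$ for all $i$, then $\X$ has a full strong exceptional collection consisting of line bundles.
\end{theorem}

No divisibility is required of the $v_i$. When they are primitive, $\X$ is the canonical orbifold of a normal projective toric surface.

\begin{corollary}\label{cor:density}
Fix $r\ge3$. Among the stacky fans $(v_1,\dots,v_r)$ with all $|v_i|\le L$, the proportion for which $\X$ has no full strong exceptional collection of line bundles is $O(L^{-1/(2c)})$ as $L\to\infty$. The same holds among those with all $v_i$ primitive.
\end{corollary}

By comparison, the limiting proportion of weak Fano stacks is less than one for $r\ge4$, and it tends to zero as $r$ grows.

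For $r=3$ every stack is Fano. For $r=4$, the cases left open by \cite{IU} are settled by the next result.

\begin{theorem}\label{th:rank2}
Assume that $r=4$ and that $\X$ is not weak Fano. Number the vectors, in one of the two cyclic directions, so that $v_2$ is in the interior of the triangle with vertices $0,v_1,v_3$ and $-v_4\in\Cone(v_1,v_2)$. Let $\nabla$ be the closed triangle cut off from $\Cone(v_1,-v_4)$ by the line through $v_2$ and $v_3$. Then $\X$ has a full strong exceptional collection consisting of line bundles if and only if $\nabla$ contains a lattice point other than the origin.
\end{theorem}

It follows that the bound on the lengths in Theorem \ref{th:main} must grow at least like $1/\eps$, and that not even one vector can be exempted from it; see Example \ref{ex:sharp}. We do not obtain a necessary and sufficient condition for $r\ge5$, and we have not tried to optimize $c(r)$.

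The existence problem goes back to King \cite{King}, who expected a positive answer for all smooth complete toric varieties. Hille and Perling found a counterexample \cite{HP1}. They then proved that a smooth complete toric surface other than $\mathbb P^2$ has such a collection exactly when it arises from a Hirzebruch surface by at most two rounds of blow-ups \cite{HP2}. Thus for $r\ge17$ the answer is negative for every smooth toric surface, whereas by Corollary \ref{cor:density} it is positive for almost every toric orbifold surface. Borisov and Hua \cite{BH} gave a positive answer for toric Fano stacks of dimension two or of Picard number at most two. Ohkawa and Uehara \cite{OU} constructed further two-dimensional examples from Frobenius push-forwards. Collections on Fano stacks of Picard number at most two are studied further in \cite{BW,Tom}, and some weak Fano stacks of Picard number two are treated in \cite{HLK}. In higher dimensions the answer can be negative even for Fano varieties \cite{Ef}, although exceptional collections of sheaves always exist in the projective case \cite{Kaw}.

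Our blow-up construction combines the augmentations of \cite{HP2} with rounding of the kind used in \cite{Kaw}, a general height function taking the place of a rounded linear function. Height functions are a standard tool for lozenge tilings \cite{Thu}. The starting point of the induction is the description of the case $r=3$ by upper sets in \cite{Tom}.

Sections \ref{sc:toric} and \ref{sc:height} contain preliminaries on line bundles and on height functions. Section \ref{sc:tilting} gives a criterion for fullness, which is applied to weighted blow-ups in Section \ref{sc:blowup}. Theorem \ref{th:rank2} is proved in Section \ref{sc:rank2}, and Theorem \ref{th:main} and Corollary \ref{cor:density} are proved in Section \ref{sc:long}.

\section{Toric stacks and their line bundles}\label{sc:toric}

Put $N=\bZ^2$, $M=\Hom(N,\bZ)$ and $\bT=\Spec\bC[M]$. Indices are taken modulo $r$, and the orientation is such that $\det(v_i,v_{i+1})>0$. The stack $\X$ \cite{BCS} contains $\bT$ as the complement of the toric divisors $D_1,\dots,D_r$. Two distinct toric divisors meet if and only if they are consecutive.

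We embed $M$ in $\bZ^r$ by $m_i=\langle m,v_i\rangle$. For $a\in\bZ^r$, the line bundle $\cO(a)=\cO(\sum a_iD_i)$ is $\bT$-equivariant and is trivialized on $\bT$. This identifies $\Pic\X$ with $\bZ^r/M$. We write $a\le b$ if $a_i\le b_i$ for all $i$, and put
$$
 [a<b]=\{i\in\bZ/r \mid a_i<b_i\}.
$$
An \emph{arc} is a subset of $\bZ/r$ which is either empty or a cyclic interval different from $\bZ/r$. The following facts are standard; see \cite{BCS,BHo} and \cite[Section 4]{BH}.

\begin{proposition}\label{pr:toric}
\leavevmode
\begin{enumerate}
\item The space $\Hom(\cO(a),\cO(b))\subset\bC[M]$ has a basis consisting of the characters $\chi^m$ with $a\le b+m$. The equivariant morphisms correspond to $m=0$.
\item One has $\Ext^{>0}(\cO(b),\cO(a))=0$ if and only if $[a+m<b]$ is an arc for every $m\in M$.
\item Every coherent sheaf on $\X$ has a finite resolution by direct sums of line bundles, and $\rank K_0(\X)=\sum_i\det(v_i,v_{i+1})$.
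\end{enumerate}
\end{proposition}

\section{Height functions}\label{sc:height}

Fix two consecutive indices $x$ and $y=x+1$, and put $\sigma=\Cone(v_x,v_y)$. We use $p_x=\langle p,v_x\rangle$ and $p_y=\langle p,v_y\rangle$ as coordinates on $M_\bR$. The points with integer coordinates form a lattice $\Lambda\cong\bZ^2$, which contains $M$ with index $\det(v_x,v_y)$. We order $\Lambda$ coordinatewise and put
$$
 \xi=(1,0),\qquad \eta=(0,1),\qquad \delta=\xi+\eta.
$$

\begin{definition}
A \emph{height function of class} $v\in N$ is an order-preserving map $h:\Lambda\to\bZ$ with $h(p+m)=h(p)+\langle m,v\rangle$ for all $m\in M$. Its \emph{multiplicity} at $p$ is
$$
 \mu_h(p)=h(p)-h(p-\delta).
$$
\end{definition}

Make $\Lambda$ into a directed graph with \emph{left steps} $p\to p-\xi$ and \emph{up steps} $p\to p+\eta$. A height function gives the edge with ends $p\le q$ the \emph{weight}
\begin{equation}\label{eq:weight}
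 h(p)-h(q-\delta)\ge0.
\end{equation}
If $h(p)$ is written in the unit square with lower left corner $p$, then this is the jump of $h$ across the edge. The total weights of the edges entering and leaving $p$ are both $\mu_h(p)$. In this way, height functions up to constants correspond bijectively to non-negative integral circulations on the finite directed graph $\Lambda/M$.

For $u\in N$, define $m(u)\in M$ by $\langle m(u),\cdot\,\rangle=\det(u,\cdot\,)$. A \emph{loop of class} $u\ne0$ is a directed path $\gamma$ from a point $p$ to $p+m(u)$. It has $\det(v_x,u)$ left steps and $\det(u,v_y)$ up steps, so that $u\in\sigma$. It is \emph{simple} if its vertices, the last one excepted, are distinct modulo $M$. A loop $\gamma$ defines a circulation, and hence a height function $h_\gamma$. Counting intersections on the torus $M_\bR/M$ shows that $h_\gamma$ has class $u$.

Every circulation is a sum of simple cycles. Hence every height function $h$ is, up to a constant, a sum of functions $h_\gamma$ with $\gamma$ simple. If $h$ has class $v$, then counting the steps of these loops gives
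\begin{align}
 \sum_{p\in\Lambda/M}\bigl(h(p)-h(p-\xi)\bigr)&=\det(v,v_y),\label{eq:up}\\
 \sum_{p\in\Lambda/M}\mu_h(p)&=\det(v_x,v)+\det(v,v_y).\label{eq:total}
\end{align}

\begin{lemma}\label{lm:flat}
Let $h$ be a height function of class $v$ with $\langle\delta,v\rangle<1$. Then
$$
 h^\flat(p)=\min_{j\ge0}\bigl(h(p-j\delta)+j\bigr)
$$
is a height function of class $v$. It satisfies $\mu_{h^\flat}\le1$ everywhere, and $\mu_{h^\flat}(p)=1$ whenever $\mu_h(p)\ge1$.
\end{lemma}

\begin{proof}
The minimum exists because $h-\langle\,\cdot\,,v\rangle$ is periodic, and it is clearly a height function of class $v$. One has $h^\flat(p)=\min\{h(p),\,h^\flat(p-\delta)+1\}$. If $\mu_h(p)\ge1$, then $h(p)\ge h(p-\delta)+1\ge h^\flat(p-\delta)+1$.
\end{proof}

\section{Strong sets and tilting sets}\label{sc:tilting}

\begin{definition}
An $M$-invariant set $S\subset\bZ^r$ is \emph{strong} if $[a<b]$ is an arc for all $a,b\in S$. It is \emph{tilting} if moreover the triangulated category $\langle S\rangle$ generated by the $\cO(a)$ with $a\in S$ is $D^b\coh\X$.
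\end{definition}

By Proposition \ref{pr:toric}, $S$ is strong if and only if $S/M$ can be ordered into a strong exceptional collection. The classes of these line bundles are then linearly independent in $K_0(\X)$. Tilting sets correspond to full collections, and they satisfy $|S/M|=\rank K_0(\X)$.

Let $\cO_1$ be the skyscraper sheaf at the identity of $\bT$.

\begin{lemma}\label{lm:full}
Let $S$ be a strong set with $|S/M|=\rank K_0(\X)$. If $\langle S\rangle$ contains an object whose restriction to $\bT$ is $\cO_1$, then $S$ is tilting.
\end{lemma}

\begin{proof}
The subcategory $\langle S\rangle$ is admissible, so it suffices to show that any object $\mathcal F$ of its right orthogonal is zero. The identity is an isolated point of the support of the given object, which therefore has $\cO_1$ as a direct summand. Thus $\RHom(\cO_1,\mathcal F)=0$. The support of $\mathcal F$ misses the identity, and so it has dimension at most one.

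For $a\in S$, the spectral sequence with terms $H^p(\X,\mathcal H^q(\mathcal F)\otimes\cO(-a))$ has only two columns and degenerates. Hence each sheaf $\mathcal G=\mathcal H^q(\mathcal F)$ is itself right orthogonal to $S$. Since $S$ spans $K_0(\X)\otimes\mathbb Q$, we get $\chi(\mathcal G\otimes\mathcal L)=0$ for every line bundle $\mathcal L$. The direct image of $\mathcal G\otimes\mathcal L$ on the projective coarse moduli space then has Hilbert polynomial zero, and so it vanishes. Thus no line bundle maps non-trivially to $\mathcal G$, and $\mathcal G=0$.
\end{proof}

With $x,y$ as in Section \ref{sc:height}, the \emph{fiber} of $S$ over $p\in\Lambda$ is
$$
 F(p)=\{a\in S\mid (a_x,a_y)=p\}.
$$
It embeds in $S/M$, and so it is finite when $S$ is strong.

\begin{lemma}\label{lm:fiber}
Let $S$ be a tilting set.
\begin{enumerate}
\item Every fiber is non-empty.
\item If $q-p\in\{\xi,\eta,\delta\}$, then $a\le b$ for some $a\in F(p)$ and $b\in F(q)$.
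\item The sheaf $\cO_1$ has a finite resolution by direct sums of bundles $\cO(a)$, where each $a$ lies in a fiber with more than one element.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the sum of the $\cO(a)$ over representatives of $S/M$. The functor $\RHom(E,\cdot\,)$ is a derived equivalence, and it sends a sheaf $Z$ with finite support to a module over $\End(E)$. The minimal projective resolution of this module corresponds to a finite resolution of $Z$ by sums of summands of $E$, which we call minimal. If $Z$ is equivariant, then the module is $M$-graded and the minimal resolution can be taken equivariant.

Let $Z_p$ be the restriction of $\cO(b)$ to $D_x\cap D_y$, for any $b\in\bZ^r$ with $(b_x,b_y)=p$. The space of equivariant morphisms $\cO(a)\to Z_p$ is $\bC$ if $(a_x,a_y)=p$, and is zero otherwise. So the non-zero module $\Hom(E,Z_p)$ has a basis indexed by $F(p)$. This proves the first statement.

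Consider the equivariant minimal resolution of $Z_q$. Its initial term consists of bundles $\cO(b)$ with $b\in F(q)$. Every summand of a later term maps non-trivially to the preceding term. Hence every $\cO(a)$ which occurs satisfies $a\le b$ for some $b\in F(q)$. If $q-p\in\{\xi,\eta,\delta\}$, then the Koszul resolution shows that the equivariant part of $\Ext^*(Z_q,Z_p)$ is non-zero. So some $a\in F(p)$ occurs, which proves the second statement.

If $F(p)=\{a\}$, then $\Hom(E,Z_p)$ is the simple module attached to $\cO(a)$. Since $\Ext^*(\cO_1,Z_p)=0$, the bundle $\cO(a)$ does not occur in the minimal resolution of $\cO_1$.
\end{proof}

\section{A tilting set on a weighted blow-up}\label{sc:blowup}

Let $v\in N$ be in the interior of $\sigma$, and let $\X'$ be the stack obtained by inserting $v$ between $v_x$ and $v_y$. We denote the new index by $z$. Elements of $\bZ^{r+1}$ are written $(a,k)$, where $k$ is the $z$-coordinate.

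\begin{proposition}\label{pr:blowup}
Let $S$ be a tilting set on $\X$ and $h$ a height function of class $v$. Assume the following.
\begin{itemize}
\item[(a)] If $\mu_h(p)=0$, then $F(p)$ has only one element.
\item[(b)] For each $p$ with $\mu_h(p)\ge2$, an element $g(p)\in F(p)$ comparable with all elements of $F(p)$ is given. The choice is $M$-equivariant, and $g(p)\le g(q)$ whenever $p\le q$ are the ends of an edge of weight at least two.
\end{itemize}
Put $I(p)=\{k\in\bZ\mid h(p-\delta)<k\le h(p)\}$. Let $S'$ be the set of pairs $(a,k)$ with $a\in F(p)$ and $k\in I(p)$ for some $p$, subject to the following rule when $\mu_h(p)\ge2$ and $a\ne g(p)$:
$$
 k=\max I(p)\ \text{ if } a\le g(p),\qquad k=\min I(p)\ \text{ if } a\ge g(p).
$$
Then $S'$ is a tilting set on $\X'$.
\end{proposition}

\begin{proof}
We first show that $S'$ is strong. Take $(a,k),(b,l)\in S'$ with $a\in F(p)$ and $b\in F(q)$, and put $J=[a<b]$. The set $[(a,k)<(b,l)]$ is $J\cup\{z\}$ if $k<l$, and is $J$ otherwise.

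If $J$ contains both $x$ and $y$, then $k\le h(p)\le h(q-\delta)<l$, and $J\cup\{z\}$ is an arc. If $J$ contains exactly one of them, then both $J$ and $J\cup\{z\}$ are arcs. If $J$ contains neither, then $q\le p$, and it suffices to show that $k<l$ implies $b\le a$. For $q\le o\le p$ we have
$$
 h(o-\delta)\le h(p-\delta)<k<l\le h(q)\le h(o),
$$
so that $k,l\in I(o)$. By \eqref{eq:weight}, every edge in the rectangle between $q$ and $p$ has weight at least two, and hence $g(q)\le g(p)$. Moreover $l\ne\min I(q)$ and $k\ne\max I(p)$. Therefore $b\le g(q)\le g(p)\le a$.

Next, $S'$ has $|F(p)|-1+\mu_h(p)$ elements over $p$. By \eqref{eq:total},
$$
 |S'/M|=|S/M|-\det(v_x,v_y)+\det(v_x,v)+\det(v,v_y)=\rank K_0(\X').
$$

We claim that $\cO(a,k)\in\langle S'\rangle$ for all $a\in F(p)$ and $k\in I(p)$. We may assume that $\mu_h(p)\ge2$ and $a\ne g(p)$. Write $\{a,g(p)\}=\{b,b'\}$ with $b\le b'$. The effective divisor $b'-b$ involves neither $D_x$ nor $D_y$, and so it is disjoint from $D_z$. This gives exact sequences
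$$
 0\to\cO(b,k)\to\cO(b',k)\oplus\cO(b,k+1)\to\cO(b',k+1)\to0.
$$
The set $S'$ contains $(g(p),k)$ for every $k\in I(p)$ and $(a,k)$ for one $k\in I(p)$, so the claim follows.

The map $\iota(a)=(a,h(a_x,a_y))$ is order-preserving and $M$-equivariant. In the resolution of Lemma \ref{lm:fiber}(3), replace each $\cO(a)$ by $\cO(\iota(a))$, and keep the Laurent polynomials which form the differentials. By Proposition \ref{pr:toric}(1), the result is a complex on $\X'$ with the same restriction to $\bT$. Its terms are in $\langle S'\rangle$ by (a) and the claim. Now Lemma \ref{lm:full} applies.
\end{proof}

\begin{remark}
If $v$ is on the segment from $v_x$ to $v_y$, then $h=\lfloor\langle\,\cdot\,,v\rangle\rfloor$ has multiplicity one everywhere, and (a) and (b) are vacuous. This deduces the existence statement of \cite[Theorem 1.1]{IU} from the Fano case \cite{BH}.
\end{remark}

\section{Tilting sets in Picard number at most two}\label{sc:rank2}

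The first lemma is a case of the classification in \cite{Tom}. We include the short proof. Put $\one=(1,1,1)$.

\begin{lemma}\label{lm:rank1}
Let $r=3$, and let $U\subset\bZ^3$ be a non-empty proper $M$-invariant subset with $U+\bZ_{\ge0}^3=U$. Then $S=U\setminus(U+\one)$ is a tilting set.
\end{lemma}

\begin{proof}
No $a,b\in S$ satisfy $a+\one\le b$, and so $S$ is strong. Choose positive integers $d_i$ with $\sum d_iv_i=0$, and call $\sum d_ia_i$ the degree of $a$. Every vector of sufficiently large degree is in $M+\bZ^3_{\ge0}$. Hence $U$ contains all vectors of large degree, and the degree is bounded below on $U$.

For any $a$, the Koszul complex of the three homogeneous coordinates is an exact sequence formed by the $\cO(b)$ with $a-\one\le b\le a$. If $a\in U\setminus S$, then all these $b$ are in $U$. Induction on the degree gives $\cO(a)\in\langle S\rangle$ for all $a\in U$. Descending induction then gives all line bundles.
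\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rank2}]
After a reflection of $N$, we may assume that the numbering is counterclockwise. We write $x,z,y,t$ for the indices $1,2,3,4$, and put $v=v_z$ and $w=-v_t$. The vectors $v_x,v_y,v_t$ form a stacky fan, for which we use the notation of Section \ref{sc:height}. Both $v$ and $w$ are in the interior of $\sigma$, and $\langle\delta,v\rangle<1$. The linear function
$$
 \ell(u)=\det(u,v_y-v)/\det(v,v_y)
$$
equals one at $v$ and $v_y$. Thus $\nabla=\{u\in\Cone(v_x,w)\mid\ell(u)\le1\}$.

\emph{Sufficiency.} Let $u\ne0$ be a lattice point of $\nabla$. Write
$$
 v=\alpha u+\beta v_y,\qquad w=\alpha'u+\beta'v
$$
with non-negative coefficients. Applying $\ell$ gives $\alpha+\beta\ge1$. Define height functions of classes $u$, $v$ and $w$ by
$$
 f(p)=\lfloor\langle p,u\rangle\rfloor,\qquad
 h(p)=\lfloor\alpha f(p)+\beta p_y\rfloor,\qquad
 H(p)=\lfloor\alpha'f(p)+\beta'h^\flat(p)\rfloor.
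$$
If $\mu_f(p)\ge1$, then $\mu_h(p)\ge1$ because $\alpha+\beta\ge1$, and so $\mu_{h^\flat}(p)=1$. It follows that $\mu_{h^\flat}(p)=0$ implies $\mu_H(p)=0$.

Apply Lemma \ref{lm:rank1} to $U=\{a\mid a_t\ge-H(a_x,a_y)\}$. The fiber of the resulting tilting set over $p$ is given by $-H(p)\le a_t\le-H(p-\delta)$, and it has $\mu_H(p)+1$ elements. So $h^\flat$ satisfies (a) in Proposition \ref{pr:blowup}. Condition (b) is vacuous since $\mu_{h^\flat}\le1$, and we obtain a tilting set on $\X$.

\emph{Necessity.} Let $S\subset\bZ^4$ be a tilting set. Put $S_p=\{a\in S\mid(a_x,a_y)\ge p\}$ and
$$
 h(p)=\min\{a_z\mid a\in S_{p+\delta}\},\qquad
 H(p)=-\max\{a_t\mid a\in S_{p+\delta}\}.
$$
These exist because $S/M$ is finite and $v,w\in\sigma$. They are height functions of classes $v$ and $w$. We claim that
\begin{equation}\label{eq:support}
 \mu_H(p)\ge1\quad\text{implies}\quad\mu_h(p)\ge1.
\end{equation}

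Suppose that this fails at $p$. After translating $S$, we may assume that $p=0$. Since $\mu_h(0)=0$, there is $d\in S_\delta$ with $d_z\le a_z$ for all $a\in S_0$. Since $\mu_H(0)\ge1$, there is $b\in S_0$ with $b_t>a_t$ for all $a\in S_\delta$. As $b\notin S_\delta$ and the claim is symmetric in $x$ and $y$, we may assume that $b_y=0$. The set $\{x,y\}$ is not an arc, and so every $a\in S$ has the property
\begin{equation}\label{eq:below}
 a_x<d_x,\ \ a_y<d_y,\ \ a_t\ge d_t
 \quad\Longrightarrow\quad a_z<d_z\ \text{ and hence }\ a\notin S_0.
\end{equation}
Applied to $b$, this shows that $b_x\ge d_x>0$.

By Lemma \ref{lm:fiber}(2) for the consecutive indices $t,x$, there are $a\le a'$ in $S$ with
$$
 (a_t,a_x)=(b_t-1,0),\qquad(a'_t,a'_x)=(b_t,1).
$$
Since $a'\notin S_\delta$, we have $a_y\le a'_y\le0$. Thus \eqref{eq:below} applies to $a$, and it gives $a_z<d_z\le b_z$ and $a_y<0$. Now $[a<b]$ consists of all four indices. This contradiction proves \eqref{eq:support}.

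Decompose the circulation of $H$ into simple loops. Their classes lie in $\sigma$ and add up to $w$, so one of the loops has class $u\in\Cone(v_x,w)$. By \eqref{eq:support}, $\mu_h\ge1$ at all of its vertices. A left step from $p$ increases $p_y-h(p)$ by $h(p)-h(p-\xi)$. An up step from $p$ increases it by
$$
 1+h(p)-h(p+\eta)=h(p)-h(p-\xi)+1-\mu_h(p+\eta)\le h(p)-h(p-\xi).
$$
We sum over the loop. Since it is simple, \eqref{eq:up} gives $\langle m(u),v_y-v\rangle\le\det(v,v_y)$. This says that $\ell(u)\le1$.
\end{proof}

\begin{example}\label{ex:sharp}
Let $n\ge3$ and $k\ge1$. The stack with vectors
$$
 (k,0),\quad(0,k),\quad(-k,nk),\quad(-k,-k)
$$
has $\ell(u)=((n-1)u_1+u_2)/k$, and so it has a tilting set if and only if $k\ge n-1$. Its angles lie in $[\eps,\pi-\eps]$ for $\eps=\arctan(1/n)$. The case $(n,k)=(3,1)$ is a stack with $\rank K_0=7$ and no tilting set.

For $n\ge2$, the primitive vectors
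$$
 (n,1),\quad(0,1),\quad(-n,3n+1),\quad(-n-1,-n)
$$
give $\ell(u)=3u_1+u_2$, and there is no tilting set. As $n\to\infty$, three of the vectors become long and the angles stay away from $0$ and $\pi$.
\end{example}

\section{A tilting set on a stack with long rays}\label{sc:long}

We fix $r$, assume the condition on the angles in Theorem \ref{th:main}, and put $R=\min|v_i|$. A quantity is called \emph{bounded} if it is at most $\eps^{-C}$ for a constant $C$ depending only on $r$. In particular, the bounds do not depend on the lengths $|v_i|$. We say that $R$ is \emph{large} if it exceeds a suitable bounded quantity. The number of times we require this depends only on $r$.

\begin{lemma}\label{lm:triple}
If $r\ge5$, then three of the $v_i$ form a stacky fan with all angles in $[\eps,\pi-\eps/2]$.
\end{lemma}

\begin{proof}
As long as at least six vectors remain, two consecutive angles add up to at most $2\pi/3$, and we delete the vector between them. So we may assume that there are five angles $\theta_i\in[\eps,\pi-\eps]$. Put $s_i=\theta_i+\theta_{i+1}$. Since $s_i+s_{i+2}\le2\pi-\eps$, no two indices with $s_i>\pi-\eps/2$ differ by $\pm2$. Among any three elements of $\bZ/5$, two differ by $\pm2$. Hence at least three indices satisfy $s_i\le\pi-\eps/2$, and two of these have the form $i,i+2$. The angles $s_i,s_{i+2},\theta_{i+4}$ give the required fan.
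\end{proof}

We will insert the remaining vectors one at a time. All the intermediate fans have angles in $[\eps,\pi-\eps/2]$. A \emph{box} is a product of finite intervals of integers. A tilting set for an intermediate fan is \emph{tame} if it is the union of the $M$-translates of boundedly many boxes, and the length of the $i$-th side of each box, divided by $|v_i|$, is bounded.

\begin{lemma}\label{lm:base}
The fan in Lemma \ref{lm:triple} has a tame tilting set.
\end{lemma}

\begin{proof}
Take $U=M+\bZ_{\ge0}^3$ in Lemma \ref{lm:rank1}. The tilting set is the union of the translates of $P=\bZ_{\ge0}^3\setminus(U+\one)$. For $\{i,j,k\}=\{1,2,3\}$, the cone $\{m_j<0,\ m_k<0\}$ has angle at least $\eps/2$, and so it contains some $m\in M$ of bounded length. An element $a\in P$ does not satisfy $a\ge m+\one$, and hence $a_i\le m_i\le|m||v_i|$. Thus $P$ lies in a box of the permitted size.

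If the orthant $m'+\one+\bZ_{\ge0}^3$ meets this box, then $\langle m',v_i\rangle/|v_i|$ has a bounded upper bound for each $i$. Since some $v_i$ makes an angle at most $\pi/2-\eps/4$ with $m'$, the length of $m'$ is bounded. So $P$ is a box with boundedly many orthants removed, and this is a union of boundedly many boxes.
\end{proof}

Now let $S$ be a tame tilting set for an intermediate fan, and let $v$ be the next vector. It lies between consecutive vectors $v_x$ and $v_y$, and it makes angles at least $\eps$ with both. We measure lengths in $M_\bR$ by the standard metric. If $\theta$ is the angle of $\sigma$, then
$$
 |\xi|=\frac1{|v_x|\sin\theta},\qquad|\eta|=\frac1{|v_y|\sin\theta},
$$
and $1/\sin\theta$ is bounded.

A \emph{window} is a box in $\Lambda$ of bounded diameter in $M_\bR$. A window meets only boundedly many $M$-translates of another window. The boxes of $S$ project to windows, and a loop whose class has bounded length lies in a window. We call a function on $\Lambda$ \emph{tame} if every window can be cut by boundedly many horizontal and vertical lines into pieces on which the function is constant. For example, $h_\gamma$ is tame if the class of $\gamma$ has bounded length and $\gamma$ has boundedly many turns.

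Project all the boxes of $S$ to $\Lambda$. Let $W$ be the union of the sides of the resulting, possibly degenerate, rectangles, and let $B$ be the set of their corners. Modulo $M$, the set $W$ consists of boundedly many segments and $B$ of boundedly many points.

\begin{lemma}\label{lm:walls}
The fiber $F(p)$ is totally ordered if $p\notin B$, and it has only one element if $p\notin W$.
\end{lemma}

\begin{proof}
Let $e_i$ denote the coordinate vectors, and take $a,b\in F(p)$. The arcs $J=[a<b]$ and $J'=[b<a]$ are disjoint and contain neither $x$ nor $y$.

If $p\notin B$, then $S$ contains both of $a\pm e_x$ or both of $a\pm e_y$. In the first case, $J\cup\{x\}=[a-e_x<b]$ and $J'\cup\{x\}=[b<a+e_x]$ are arcs. So each of $J$ and $J'$ is empty or contains $x-1$. In the second case, each is empty or contains $y+1$. In both cases one of them is empty, which means that $a$ and $b$ are comparable.

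If $p\notin W$, then both cases hold, and $a\pm(e_x+e_y)\in S$ as well. If $J$ were non-empty, it would contain $x-1$ and $y+1$, and hence all indices other than $x,y$. Then $[a-e_x-e_y<b]$ would not be an arc. So $J$ is empty, and likewise $J'$.
\end{proof}

\begin{lemma}\label{lm:loop}
Let $B'\subset\Lambda$ be a union of boundedly many $M$-orbits. Let $u\in N\cap\sigma$ be a primitive vector of bounded length, making angles at least $\eps/2$ with $v_x$ and $v_y$. If $R$ is large, then there is a simple loop of class $u$ which has boundedly many turns, avoids $B'$, and turns at each of its vertices in $W$.
\end{lemma}

\begin{proof}
Write $m(u)=(-s,t)\in\Lambda$, so that $s,t\ge R\sin(\eps/2)$. Consider the window $[-2s,s]\times[-t,2t]$. Mark the row or column of each segment of $W$ which meets it. Mark also both the row and the column of each point of $B'$ in it. There are at most $n$ marked rows and $n$ marked columns, with $n$ bounded.

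Let $K$ be a bounded positive integer, to be specified below. For $0\le j\le K$, choose integers $X_j$ and $Y_j$ within bounded distance of $-js/K$ and $jt/K$, such that
$$
 (X_K,Y_K)=(X_0,Y_0)+(-s,t),
$$
and such that the columns in $[X_j,X_j+n]$ and the rows in $[Y_j,Y_j+n]$ are unmarked. This is possible because each choice excludes at most $2n(n+1)$ values. For large $R$, the points $(X_j,Y_j)$ are in the window, $X_j-X_{j+1}>n$, and $Y_{j+1}-Y_j>n$.

Starting from $(X_j,Y_j)$, move left and take exactly one up step in each marked column. This path stays in the unmarked rows $[Y_j,Y_j+n]$. Starting from $(X_{j+1},Y_{j+1})$, move down and take exactly one step to the right in each marked row. This path stays in the unmarked columns $[X_{j+1},X_{j+1}+n]$. The two paths run straight through the square $[X_{j+1},X_{j+1}+n]\times[Y_j,Y_j+n]$, and so they meet there.

Follow the first path to the meeting point and then the second one backwards, and concatenate over $j$. We obtain a loop of class $u$ with at most $K(4n+2)$ turns. It turns at every vertex on a marked line. No vertex is on both a marked row and a marked column, and so the loop avoids $B'$.

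The distance from any vertex to the line $\bR\,m(u)$ is at most a bounded multiple of $1/K+1/R$. For a suitable bounded $K$ and large $R$, it is less than $1/(2|u|)$. Since $u$ is primitive, distinct $M$-translates of this line are at least $1/|u|$ apart. So two vertices which are congruent modulo $M$ differ by an integer multiple of $m(u)$. As $p_y-p_x$ increases at each step, the only such pair consists of the two ends. Hence the loop is simple.
\end{proof}

\begin{proposition}\label{pr:step}
If $R$ is large, then the fan obtained by inserting $v$ has a tame tilting set.
\end{proposition}

\begin{proof}
We first cover $W$ with multiplicity one. Choose $u_0\in N\cap\sigma$ of bounded length, making angles at least $\eps/2$ with $v_x$ and $v_y$. After replacing it by a bounded multiple, we may assume that $\det(v_x,u_0)$ and $\det(u_0,v_y)$ exceed the numbers of steps in the horizontal and in the vertical segments of $W$, respectively. Each of these segments then lies on a loop of class $u_0$ made of one horizontal and one vertical segment. Take one such loop for each segment modulo $M$, and add their height functions. This gives a tame height function $f$ with $\mu_f\ge1$ on $W$, whose class $\omega$ has bounded length.

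Every $p\in\Lambda$ satisfies $m^-\le p\le m^+$ for some $m^\pm\in M$ at bounded distance from $p$. By monotonicity, there is a bounded $A$ with $|f(p)-f(0)-\langle p,\omega\rangle|\le A$ for all $p$. For large $R$ we have $\langle\delta,\omega\rangle\le1/2$, and hence
$$
 f(p-j\delta)+j\ge f(p)-2A+j/2.
$$
So only the values $j\le4A$ matter in Lemma \ref{lm:flat}, and $f^\flat$ is tame. It has multiplicity one on $W$ and at most one everywhere.

Next we correct the class. For large $R$, the vector $v-\omega$ lies in $\sigma$ and makes angles at least $3\eps/4$ with $v_x$ and $v_y$. Among the primitive vectors of length at most $16/\eps$, take two with consecutive directions, $u$ and $u'$, whose cone contains $v-\omega$. They form a basis of $N$. Since $|u+u'|>16/\eps$, the sine of their angle is $1/(|u||u'|)\le\eps/8$, and the angle is at most $\eps/4$. Thus both are allowed in Lemma \ref{lm:loop}, and
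$$
 v-\omega=nu+n'u',
$$
where $n$ and $n'$ are non-negative integers with $(n+n')/|v|$ bounded.

Lemma \ref{lm:loop} with $B'=B$ gives a loop $\gamma$ of class $u$. It meets $W$ in boundedly many points, since it turns at each of them. Add their orbits to $B'$ and apply the lemma again to get a loop $\gamma'$ of class $u'$. Then
$$
 h=f^\flat+nh_\gamma+n'h_{\gamma'}
$$
is a tame height function of class $v$.

We check the assumptions of Proposition \ref{pr:blowup}. Since $\mu_h\ge1$ on $W$, condition (a) follows from Lemma \ref{lm:walls}. Let $\Gamma$ be the graph formed by all $M$-translates of $\gamma$ and $\gamma'$. Every vertex with $\mu_h\ge2$ and every edge of weight at least two belongs to $\Gamma$.

Let $p$ be a vertex of $\Gamma$. If $p\notin W$, let $g(p)$ be the only element of $F(p)$. If $p\in W$, then $F(p)$ is totally ordered, since $p\notin B$. The loops are simple and do not meet in $W/M$, so exactly two edges of $\Gamma$ contain $p$, and they form a turn. Hence $p$ is either the smaller end of both edges or the larger end of both. Put $g(p)=\min F(p)$ in the first case and $g(p)=\max F(p)$ in the second. For any edge of $\Gamma$ with ends $p\le q$, Lemma \ref{lm:fiber}(2) now gives
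$$
 g(p)=\min F(p)\le\max F(q)=g(q).
$$
This proves (b), and we obtain a tilting set $S'$.

It remains to see that $S'$ is tame. Let $Q$ be one of the boxes of $S$. Cut its projection into boundedly many rectangles, so that $I(p)$ is constant on each of them and each point of $\Gamma\cap W$ is a rectangle by itself. Let $Q'$ be the part of $Q$ over one rectangle. The elements $(a,k)\in S'$ with $a\in Q'$ form the box $Q'\times I(p)$, unless the rectangle is a point $p\in\Gamma\cap W$. In that case they form the product of $Q'$ with one end of $I(p)$, together with $\{g(p)\}\times I(p)$ if $g(p)\in Q'$. Finally, $|I(p)|\le1+n+n'$, which is at most a bounded multiple of $|v|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For $r\ge5$, start from Lemma \ref{lm:base} and apply Proposition \ref{pr:step} $r-3$ times. The case $r=3$ is Lemma \ref{lm:rank1}.

Let $r=4$. If $\X$ is weak Fano, then \cite[Theorem 1.1]{IU} applies. Otherwise we use Theorem \ref{th:rank2}. The angle between $v_1$ and $-v_4$ is at least $\eps$. The distance from the origin to the line through $v_2$ and $v_3$ is
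$$
 \frac{|\det(v_2,v_3)|}{|v_2-v_3|}\ge\frac R2\sin\eps.
$$
So $\nabla$ contains a circular sector of angle $\eps$ and radius $(R/2)\sin\eps$. For large $R$, this sector contains a non-zero lattice point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:density}]
We may assume that $c\ge1$. Primitive vectors have positive density in every sector, so both families have order $L^{2r}$ members. Put $\eps=L^{-1/(2c)}$. There are $O(L^{2r-1})$ tuples with $|v_i|<\eps^{-c}=L^{1/2}$ for some $i$. There are $O((\eps+L^{-1})L^{2r})$ tuples in which some $v_{i+1}$ makes an angle less than $\eps$ with the line $\bR v_i$. Theorem \ref{th:main} applies to all the remaining stacky fans.
\end{proof}

\begin{remark}
By Proposition \ref{pr:toric}(1), the total endomorphism algebra of a tilting set $S$ has a basis indexed by the pairs $a\le b$ in $S$ modulo $M$. It is therefore the path algebra of the Hasse quiver of $S$ modulo $M$, with relations identifying two paths whenever they lift to paths with the same ends. This takes the place of the dimer description in \cite{IU}. We do not claim that these algebras come from dimer models.
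\end{remark}

\begin{thebibliography}{HLK}

\bibitem[BCS]{BCS} L.~Borisov, L.~Chen and G.~Smith, \emph{The orbifold Chow ring of toric Deligne--Mumford stacks}, J. Amer. Math. Soc. \textbf{18} (2005), 193--215.

\bibitem[BHo]{BHo} L.~Borisov and R.~P.~Horja, \emph{On the $K$-theory of smooth toric DM stacks}, Contemp. Math. \textbf{401} (2006), 21--42.

\bibitem[BH]{BH} L.~Borisov and Z.~Hua, \emph{On the conjecture of King for smooth toric Deligne--Mumford stacks}, Adv. Math. \textbf{221} (2009), 277--301.

\bibitem[BW]{BW} L.~Borisov and C.~Wang, \emph{On strong exceptional collections of line bundles of maximal length on Fano toric Deligne--Mumford stacks}, arXiv:1907.01135.

\bibitem[Efi]{Ef} A.~Efimov, \emph{Maximal lengths of exceptional collections of line bundles}, J. London Math. Soc. (2) \textbf{90} (2014), 350--372.

\bibitem[HLK]{HLK} D.~Halpern-Leistner and K.~Kemboi, \emph{Full exceptional collections of vector bundles on rank-two linear GIT quotients}, arXiv:2202.12876.

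\bibitem[HP1]{HP1} L.~Hille and M.~Perling, \emph{A counterexample to King's conjecture}, Compos. Math. \textbf{142} (2006), 1507--1521.

\bibitem[HP2]{HP2} L.~Hille and M.~Perling, \emph{Exceptional sequences of invertible sheaves on rational surfaces}, Compos. Math. \textbf{147} (2011), 1230--1280.

\bibitem[IU]{IU} A.~Ishii and K.~Ueda, \emph{Dimer models and exceptional collections}, arXiv:0911.4529.

\bibitem[Kaw]{Kaw} Y.~Kawamata, \emph{Derived categories of toric varieties}, Michigan Math. J. \textbf{54} (2006), 517--535.

\bibitem[Kin]{King} A.~King, \emph{Tilting bundles on some rational surfaces}, preprint, 1997.

\bibitem[OU]{OU} R.~Ohkawa and H.~Uehara, \emph{Frobenius morphisms and derived categories on two dimensional toric Deligne--Mumford stacks}, arXiv:1205.6861.

\bibitem[Thu]{Thu} W.~Thurston, \emph{Conway's tiling groups}, Amer. Math. Monthly \textbf{97} (1990), 757--773.

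\bibitem[Tom]{Tom} R.~Tomonaga, \emph{Higher representation infinite algebras and toric Fano stacks of Picard number one or two}, arXiv:2511.02641.

\end{thebibliography}

\end{document}
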